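\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Many totally geodesic submanifolds]{Non-arithmetic hyperbolic manifolds with superlinearly many totally geodesic submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemnot}[theorem]{Lemma and Notations}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{assnot}[theorem]{Assumptions and Notations}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\Q}{{\mathbb Q}}
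\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Nm}{{\rm N}}
\begin{document}
\begin{abstract}
A non-arithmetic real or complex hyperbolic manifold of finite volume has only finitely many maximal totally geodesic submanifolds. For complex submanifolds of ball quotients, Hu and Zhang have bounded their number linearly in the volume. We show that the corresponding statement for real hyperbolic manifolds is false in every dimension $n\geq 3$. There are closed non-arithmetic hyperbolic $n$-manifolds $M$ of arbitrarily large volume with at least $c\cdot\vol(M)^{n-1-2/n}$ maximal totally geodesic surfaces. The totally geodesic hypersurfaces of these manifolds have total volume at least $c\cdot\vol(M)^2$.
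\end{abstract}
\maketitle

Let $M$ be a closed real hyperbolic manifold of dimension $n\geq 3$. By a \textit{totally geodesic submanifold} of $M$ we mean the image of a totally geodesic immersion of a closed connected manifold of dimension $k$, with $2\leq k\leq n-1$. It is \textit{maximal} if it lies in no totally geodesic submanifold of larger dimension. We write $\nu_r(M)$ for the number of maximal ones of codimension $r$, and $\nu(M)=\sum_r\nu_r(M)$.

Answering a question of Reid and McMullen, Bader, Fisher, Miller and Stover \cite{BFMS21} proved that $\nu(M)$ is finite unless $M$ is arithmetic. For $n=3$ this was shown independently by Margulis and Mohammadi \cite{MM22}, and for a large class of hybrid manifolds it had been obtained before by Fisher, Lafont, Miller and Stover \cite{FLMS21}. One would like to know how many maximal submanifolds it takes to force $M$ to be arithmetic.

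For quotients of the complex ball the finiteness is due to \cite{BFMS23} and to Baldi and Ullmo \cite{BU23}, and here there is a uniform answer.

\begin{theorem}[Hu, Zhang \cite{HZ26}]\label{HZ}
For $n\geq 2$ there is a constant $C_n$ such that a smooth non-arithmetic $n$-dimensional ball quotient $X$ of finite volume has at most $C_n\cdot\vol(X)$ maximal complex totally geodesic submanifolds.
\end{theorem}

In the real case linear bounds are known in two situations. Belolipetsky, Bogachev, Kolpakov and Slavich \cite{BBKS} obtain one, with a constant depending only on $n$, for those submanifolds which come from fixed point sets of finite subgroups of the commensurator. Secondly, by a theorem of Margulis the manifolds in a non-arithmetic commensurability class all cover one orbifold, so $\nu(M)/\vol(M)$ is bounded on each such class.

\begin{question}\label{Q}
Is there a constant $C_n$ with $\nu(M)\leq C_n\cdot\vol(M)$ for all non-arithmetic real hyperbolic $n$-manifolds $M$?
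\end{question}

For three-dimensional hybrids Lindenstrauss and Mohammadi \cite{LM23} bound $\nu(M)$ in terms of the volume and of further invariants, among them the spectral gap. In the other direction, Le and Palmer \cite{LP22} construct cusped $3$-manifolds with any prescribed positive number of totally geodesic surfaces. We know of no earlier examples with superlinear growth. The answer to Question \ref{Q} turns out to be negative in all dimensions.

\begin{theorem}\label{main}
For $n\geq 3$ there exist a constant $c>0$ and a sequence of closed orientable non-arithmetic hyperbolic $n$-manifolds $M$, with volumes tending to infinity, such that
\begin{equation}\label{eqmain}
\nu_r(M)\geq c\cdot\vol(M)^{r(r+3)/n}\mbox{ \ \ for \ \ } r=1,\ldots,n-2.
\end{equation}
In particular $\nu(M)\geq c\cdot\vol(M)^{n-1-2/n}$.
\end{theorem}

So there are non-arithmetic $3$-manifolds with $c\cdot\vol(M)^{4/3}$ totally geodesic surfaces. For $n=4$ the exponent is $5/2$, and no bound $C_n\cdot\vol(M)^A$ can hold with $A$ independent of $n$. We do not claim that these exponents are optimal.

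For $n\geq 4$ the number of hypersurfaces in \eqref{eqmain} is not superlinear. Their volume however is.

\begin{addendum}\label{add}
For the manifolds in Theorem \ref{main}, and for a suitable $c>0$, the sum of the volumes of the totally geodesic hypersurfaces is at least $c\cdot\vol(M)^2$.
\end{addendum}

The manifolds are hybrids in the sense of Gromov and Piatetski-Shapiro \cite{GPS88}. We cut an arithmetic manifold $\Gamma\backslash\HH^n$ along a hypersurface $\Sigma$ with normal vector $v$, and we insert a fixed piece of a different arithmetic manifold. All submanifolds disjoint from $\Sigma$ survive. As in Millson's work \cite{Mi76}, disjointness comes from a congruence. The group $\Gamma$ is the stabilizer of $v$ modulo a prime $p$, and the point is that for vectors $w$ proportional to $v$ modulo $p$ the inner products $(\gamma v,w)$, $\gamma\in\Gamma$, are constant modulo $p^2$. For $n=3$ and for a residue field with $D$ elements, this gives about $D^4$ surfaces in a manifold of volume about $D^3$.

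In Section \ref{HYB} we construct the hybrids, and in Section \ref{AV} the submanifolds. They are counted in Section \ref{COUNT}. Their maximality, which is automatic for $n=3$, is shown in Section \ref{MAX}.

\begin{notations}\label{not}
Let $F=\Q(\sqrt2)\subset\R$ and $\sO=\Z[\sqrt2]$, and let $x\mapsto\bar x$ be the second real embedding. Primes of $\sO$ are denoted by $\fl$, their norms by $\Nm\fl$, and completions by a lower index $\fl$. An element $x\in\sO$ with $|x|<1$ and $|\bar x|<1$ is zero.

On $\R^{n+1}$ consider the form
$$
q(x)=(x,x)=-\sqrt2\,x_1^2+x_2^2+\cdots+x_{n+1}^2,
$$
and let $G$ be the identity component of its orthogonal group. Let $v$ be the last basis vector and $v^*=\sqrt3\,v$. We put $U=F^n$, $L_0=\sO^n$ and
$$
V=U\oplus Fv,\ \ \ L=L_0\oplus\sO v,\ \ \ V^*=U\oplus Fv^*,\ \ \ L^*=L_0\oplus\sO v^*.
$$
Both $V$ and $V^*$ are quadratic spaces over $F$, positive definite at the second real place. For a subspace $E$ we write $\HH(E)\subset\HH^n$ for the set of negative lines in its real span $E_\R$. For a symmetric matrix $T$ we write $T[\xi]=\xi^tT\xi$, and $T^\ad$ for the adjugate matrix.

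We will use the following facts from \cite[\S\S 66, 92, 101--104]{OM63}.
\begin{enumerate}
\item[(Q1)] Let $\fl$ be odd. A unimodular $\sO_\fl$-lattice of rank $\geq 2$ represents all units, its isometry group is transitive on the vectors of norm one, and the spinor norms of its rotations are the classes of the units. If the rank is $\geq 3$, it represents all of $\sO_\fl$.
\item[(Q2)] A genus contains finitely many classes. A non-degenerate lattice represented by $L_0$ at all places is represented by some lattice in the genus of $L_0$.
\item[(Q3)] Let $E\subset V$ have signature $(k,1)$, with $k\geq 2$. Every $\lambda\in F$ with $\bar\lambda>0$ is a spinor norm of $\SO(E)$, and the rational points of $\Spin(E)$ are dense in its finite adelic points.
\item[(Q4)] If moreover $k\geq 3$ and if $\lambda\in F$ is totally positive, the rational points of the quadric $\{y\in E;\ q(y)=\lambda\}$ are dense in its finite adelic points.
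\end{enumerate}
Throughout, $p\equiv 3$ mod $8$ is a large prime number and $D=p^2$. So $p$ remains prime in $\sO$, with norm $D$. Constants implied by $O(\ )$, $\gg$ or $\asymp$ are independent of $p$.
\end{notations}

\section{Hybrid manifolds with a fixed cutting hypersurface}\label{HYB}

Consider the groups
\begin{align*}
\Gamma&=\{\gamma\in G;\ \gamma L=L,\ (\gamma-1)L\subset 3L,\ \gamma v-v\in pL\},\\
\Gamma^*&=\{\gamma\in G;\ \gamma L^*=L^*,\ (\gamma-1)L^*\subset 3L^*,\ \gamma v^*-v^*\in 7L^*\}.
\end{align*}
They are cocompact arithmetic lattices, torsion free by the condition modulo $3$. We write $N=\Gamma\backslash\HH^n$ and $N^*=\Gamma^*\backslash\HH^n$. The stabilizer of $v$ is the same group $\Delta$ in $\Gamma$ and in $\Gamma^*$, and $\Sigma=\Delta\backslash\HH(U)$ does not depend on $p$. The reflection in $\HH(U)$ normalizes both $\Gamma$ and $\Gamma^*$.

The translates of $\HH(U)$ under $\Gamma$ will be called the \textit{walls} of $\Gamma$, and the closures of the components of their complement the \textit{chambers}. We use the same words for $\Gamma^*$.

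\begin{lemma}\label{walls} \
\begin{enumerate}
\item[a.] Each $x\in\Gamma v$ has the form $x=x_0v+py$, with $y\in L_0$ and $x_0\in 1+D\sO$.
\item[b.] If $\gamma\in\Gamma\setminus\Delta$, the distance between $\HH(U)$ and $\gamma\HH(U)$ is at least $2\log D-2$. If $\gamma\in\Gamma^*\setminus\Delta$, the two hyperplanes are disjoint.
\item[c.] $\vol(N)\asymp D^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By definition $x=x_0v+py$ with $x_0\equiv 1$ mod $p$. The equation $q(x)=1$ says that $(x_0-1)(x_0+1)=-D\,q(y)$. Since $x_0+1$ is prime to $p$, one obtains a).

If $x\neq v$, the definiteness at the second place gives $|\bar x_0|\leq 1$ and $x_0\neq 1$. The norm of $x_0-1$ is a non-zero multiple of $D^2$, hence $|x_0|\geq D^2/2-1$. As $|x_0|$ is the hyperbolic cosine of the distance, the first part of b) follows. For $\gamma\in\Gamma^*$ the number $t=(\gamma v^*,v^*)$ lies in $3+7\sO$, and $|\bar t|\leq 3$. If the hyperplanes meet, one also has $|t|\leq 3$. Then $(t-3)/7=0$, and by definiteness $\gamma v^*=v^*$.

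Dropping the condition modulo $p$ in the definition of $\Gamma$ one obtains a fixed lattice. By (Q1), (Q3) and Hensel's lemma it acts transitively on the vectors of norm one in $L/pL$. Their number is $\asymp D^n$, which gives c).
\end{proof}

\begin{constr}\label{glue}
By Lemma \ref{walls}, b) the manifold $\Sigma$ is an embedded two-sided hypersurface of $N$ and of $N^*$. Cut both along $\Sigma$. Using the identity of $\Sigma$, glue the positive side in $N$ to the negative side in $N^*$, and the negative side in $N$ to the positive side in $N^*$.

The result is a closed orientable hyperbolic manifold $M'$, containing $N\setminus\Sigma$ as an open subset. Each component of $M'$ contains one of the two copies of $\Sigma$, and these are interchanged by the isometry induced by the reflection in $\HH(U)$. So $M'$ is connected, or it has two isometric components. Let $M$ be a component. Then $\vol(M)\asymp D^n$.

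The universal covering of a component of $M'$ is tiled by copies of chambers of $\Gamma$ and of $\Gamma^*$. Given a chamber $C$ of $\Gamma$, we identify the universal covering of the corresponding component with $\HH^n$ in such a way that $C$ is a tile. Its stabilizer in the fundamental group is then its stabilizer in $\Gamma$. If $\HH(U)$ is a wall of $C$, the tile on the other side is a chamber $C^*$ of $\Gamma^*$, and its stabilizer is its stabilizer in $\Gamma^*$.
\end{constr}

\begin{lemma}\label{nonar}
$M$ is not arithmetic.
\end{lemma}
\begin{proof}
This is the argument of \cite{GPS88}. The fundamental group of a compact hyperbolic manifold with totally geodesic boundary is Zariski dense, and two arithmetic lattices in $G$ with Zariski dense intersection are commensurable \cite[1.6 and 1.7]{GPS88}. Apply this to the stabilizers of $C$ and $C^*$. If $\pi_1(M)$ were arithmetic, it would be commensurable with $\Gamma$ and with $\Gamma^*$, so $\Gamma\cap\Gamma^*$ would be a lattice. But this group preserves $V\cap V^*=U$.
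\end{proof}

Let $E_0\subsetneq V$ be an $F$-subspace of signature $(k,1)$, with $k\geq 2$. Its stabilizer in $\Gamma$ acts cocompactly on $\HH(E_0)$. If $\HH(E_0)$ meets no wall of $\Gamma$, its image lies in $N\setminus\Sigma$, and hence it defines a totally geodesic submanifold of $M'$. The next statement is a version of the angle rigidity of \cite{FLMS21}. We include the proof.

\begin{proposition}\label{angle}
If this submanifold is not maximal, there is an $F$-subspace $E$ with $E_0\subsetneq E\subsetneq V$, such that each $x\in\Gamma v$ with $\HH(x^\perp)\cap\HH(E)\neq\emptyset$ lies in $E$.
\end{proposition}
\begin{proof}
Let $C$ be the chamber containing $\HH(E_0)$. A larger totally geodesic submanifold $Z$ has a lifting $\HH(E_\R)\supset\HH(E_0)$, for some real subspace $E_\R$. It is not contained in the boundary of a tile.

\begin{claim}\label{span}
Let $C'$ be a tile whose interior meets $\HH(E_\R)$, and let $\Theta$ be the group of covering transformations preserving $C'$ and $E_\R$. If $E'\subset E_\R$ is a subspace with $\HH(E')\neq\emptyset$, the $\Theta$-translates of $E'$ span $E_\R$.
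\end{claim}
\begin{proof}
Since $Z$ is compact, $\Theta$ acts cocompactly on $Y=C'\cap\HH(E_\R)$. So $Y$ stays within bounded distance of $\HH(E'')$, where $E''$ denotes the span. The convex set $Y$ has non-empty interior in $\HH(E_\R)$, and its boundary is a disjoint union of complete hyperplanes. If $E''\neq E_\R$, each of these hyperplanes must be equal to $\HH(E'')$. Then $Y$ contains a half space, and a half space does not stay within bounded distance of a proper subspace.
\end{proof}

For $C'=C$ and $E'=(E_0)_\R$ the Claim shows that $E_\R$ is spanned by a subspace $E$ of $V$.

Consider a wall $\HH(x^\perp)$ of $C$ which meets $\HH(E)$. Translating by $\Gamma$ we may assume that $x=v$. Apply the Claim to $C'=C^*$ and $E'=(E\cap U)_\R$. It shows that $E_\R$ is spanned by vectors in $V^*$, as well. Hence there are $y_1,y_2\in U$ such that $y_1+v$ and $y_2+\sqrt3\,v$ both lie in $E_\R$. Then
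$$
\sqrt3\,y_1-y_2\in (E\cap U)_\R.
$$
Since $1$ and $\sqrt3$ are linearly independent over $F$, one finds $y_1\in E$, and so $v\in E$.

We have shown that the walls of $C$ which meet $\HH(E)$ are orthogonal to it. The reflection in such a wall preserves $E$ and the set of all walls of $\Gamma$. So the neighboring chamber of $\Gamma$ has the same property as $C$. Every wall of $\Gamma$ which meets $\HH(E)$ is reached after finitely many such steps.
\end{proof}

\section{Rational subspaces avoiding the walls}\label{AV}

\begin{assnot}\label{frames}
Fix $r$ with $1\leq r\leq n-2$. Using (Q2), fix an integer $e\geq 1$ such that $e^{-1}L_0$ contains a representative of each class in the genus of $L_0$. We assume that $p>6e$.

A \textit{frame} $(a,u)$ consists of a column vector $a\in\sO^r$ and of vectors $u_1,\ldots,u_r\in e^{-1}L_0$. We put
$$
w_i=a_iv+pu_i\mbox{ \ \ and \ \ } W=Fw_1+\cdots+Fw_r,
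$$
and we write $(x,w)$ for the column with entries $(x,w_i)$. If $B$ denotes the Gram matrix of the $u_i$, the one of the $w_i$ is
$$
T=aa^t+DB.
$$
Pairs formed by a column vector and a symmetric matrix are the points of an affine space of dimension $d=r(r+3)/2$. For such a pair $(\alpha,\beta)$ we put $\tau=\alpha\alpha^t+\beta$. The \textit{shape} of $(a,B)$, or of the frame, is the point
$$
(\alpha,\beta;\bar\alpha,\bar\beta)=D^{-1}\cdot(a,B;\bar a,\bar B)\in\R^d\times\R^d.
$$
So $T=D^2\tau$. We use the same letters for the coordinates of an arbitrary point of $\R^d\times\R^d$. If $\tau$ and $\bar\tau$ are positive definite, they define two norms on $\R^r$ by
$$
\|\xi\|_1^2=\tau^{-1}[\xi]\mbox{ \ \ and \ \ }\|\xi\|_2^2=\bar\tau^{-1}[\xi].
$$
In this case $z\mapsto D^{-1}(z,w)$ is an isometry from $W_\R$ to $(\R^r,\|\ \|_1)$, and similarly at the second place.

Finally let $K_\fl$ be the compact open group of all $g\in\Spin(V_\fl)$ with $gL_\fl=L_\fl$, with $(g-1)L_\fl\subset 3L_\fl$, and with $gv-v\in pL_\fl$. A rational point of $\Spin(V)$ lying in all $K_\fl$ acts as an element of $\Gamma$. Correcting determinants and spinor norms by isometries of $(L_0)_\fl$, one obtains from (Q1) that
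\begin{equation}\label{orbit}
K_\fl v=\{x\in L_\fl;\ q(x)=1,\ x-v\in pL_\fl\}\mbox{ \ \ for \ \ }\fl\nmid 6.
\end{equation}
\end{assnot}

For $x=x_0v+py$ one has $(x,w_i)=x_0a_i+D(y,u_i)$. So Lemma \ref{walls}, a) gives the congruence
\begin{equation}\label{congr}
(x,w)\in a+De^{-1}\sO^r\mbox{ \ \ for all \ \ } x\in\Gamma v.
\end{equation}
It will keep $\HH(W^\perp)$ away from the walls. To obtain maximality we will need a partial converse, and we start with the finitely many bad primes.

\begin{lemma}\label{bad}
There is an integer $h\geq 1$, independent of $p$, with the following property. Assume that $\fl$ divides $6e$, that $(a,u)$ is a frame with $B\in{\rm GL}_r(\sO_\fl)$, and that $b\in h\sO^r$. Then some $x\in K_\fl v$ satisfies $(x,w)=a+Db$.
\end{lemma}
\begin{proof}
The set $K_\fl v$ is a neighborhood of $v$ in the quadric $q=1$, independent of $p$. The map $x\mapsto(x,w)$ sends $v$ to $a$. Its differential on the tangent space $U_\fl$ is $y\mapsto(p(y,u_i))_i$, hence surjective. The parameters $a\in\sO_\fl^r$, $p\in\sO_\fl^\times$ and $u\in(e^{-1}L_0)_\fl^r$, subject to $B\in{\rm GL}_r(\sO_\fl)$, vary in a compact set. By the implicit function theorem with parameters, the image of $K_\fl v$ contains a ball of fixed radius around $a$.
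\end{proof}

Next we choose the shape. The submanifolds should miss $\Sigma$, but only barely.

\begin{lemnot}\label{shape}
There are a finite set $\sB\subset h\sO^r$ containing $0$, and a non-empty bounded open box $\Omega\subset\R^d\times\R^d$, both independent of $p$, such that $\tau$ and $\bar\tau$ are positive definite on the closure of $\Omega$, and such that on $\Omega$ one has:
\begin{enumerate}
\item[i)] $\|\alpha\|_1>1$, and $\|\bar\alpha+\bar b\|_2<1$ for all $b\in\sB$.
\item[ii)] No $b\in e^{-1}\sO^r$ satisfies both $\|\alpha+b\|_1\leq 1$ and $\|\bar\alpha+\bar b\|_2\leq 1$.
\item[iii)] For each subspace $0\neq A\subsetneq\R^r$ there is some $b\in\sB$ such that the $\|\ \|_1$-distance from $\alpha+b$ to $A$ lies strictly between $0$ and $1$.
\end{enumerate}
In particular $\beta$ has signature $(r-1,1)$, and $\bar\beta$ is positive definite.
\end{lemnot}
\begin{proof}
Put $\epsilon=1/(4e)$. Choose $\alpha_0\in\R^r$ of euclidean length $\epsilon$, with coordinates linearly independent over $F$. Let $\omega$ be the point with
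$$
\alpha=\alpha_0,\ \ \ \bar\alpha=0\mbox{ \ \ and \ \ }\tau=\bar\tau=\epsilon^2I_r.
$$
Given $A$, let $A'$ be the smallest subspace defined over $F$ which contains $A$. The vector $\alpha_0$ is not orthogonal to $A'$. So the set of $\xi\in A'$ with $|\alpha_0+\xi|<\epsilon$ is open in $A'$ and non-empty. If $\alpha_0+\xi\in A$ for all such $\xi$, then $\alpha_0\in A=A'$, contrary to the choice of $\alpha_0$. Hence for some $\xi\in A'$ the euclidean distance from $\alpha_0+\xi$ to $A$ lies strictly between $0$ and $\epsilon$.

Embed $h\sO^r$ in $\R^r\times\R^r$ by $b\mapsto(b,\bar b)$. A character of the quotient torus has the form
$$
(\xi_1,\xi_2)\longmapsto\exp 2\pi i(\lambda^t\xi_1+\bar\lambda^t\xi_2),\mbox{ \ \ with \ \ }\lambda\in F^r.
$$
If it is trivial on $A\times 0$, it is trivial on $A'\times 0$. So $(\xi,0)$ lies in the closure of $h\sO^r+(A\times 0)$. We find $b\in h\sO^r$ with $|\bar b|<\epsilon$, for which the condition in iii) holds at $\omega$.

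This condition is open in $A$ and in the point of $\R^d\times\R^d$. Since the Grassmannians are compact, there is a finite set $\sB$, to which we add $0$, such that iii) and the second half of i) hold in a neighborhood of $\omega$.

In a smaller neighborhood the two inequalities in ii) imply $|b|<3\epsilon$ and $|\bar b|<3\epsilon$, hence $eb=0$. The open set $\|\alpha\|_1>1$ has $\omega$ in its closure, and we choose $\Omega$ in its intersection with this neighborhood. The last assertion follows from i), since $\beta=\tau-\alpha\alpha^t$.
\end{proof}

\begin{lemma}\label{disjoint}
If the shape of a frame lies in $\Omega$, then $\HH(W^\perp)$ has codimension $r$ and meets no wall of $\Gamma$. So it defines a totally geodesic submanifold $S(a,u)$ of $M'$.
\end{lemma}
\begin{proof}
The space $W$ is positive definite of dimension $r$. For $x\in\Gamma v$ write $(x,w)=a+Db$, with $b\in e^{-1}\sO^r$ by \eqref{congr}. The orthogonal projection of $x$ to $W$ has the lengths $\|\alpha+b\|_1$ and $\|\bar\alpha+\bar b\|_2$ at the two real places. The second one is at most $1$, by definiteness. If $\HH(x^\perp)$ meets $\HH(W^\perp)$, then $x$ and $W$ lie in a positive definite subspace of $\R^{n+1}$, so the first one is at most $1$ as well. This contradicts \ref{shape}, ii).
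\end{proof}

\section{Counting Gram matrices}\label{COUNT}

We keep the notations of Section \ref{AV}.

\begin{definition}\label{adm}
A pair $(a,B)\in\sO^d$ with shape in $\Omega$ is \textit{admissible} if, for $T=aa^t+DB$, one has:
\begin{enumerate}
\item[a.] $B\equiv I_r$ mod $24e$.
\item[b.] $p$ does not divide $\det(B)\cdot B^\ad[a]$.
\item[c.] For $b\in\sB$, no prime $\fl\neq p$ divides both $\det(T)$ and $T^\ad[a+Db]$.
\end{enumerate}
\end{definition}

One has $D^r\det(B)=\det(T)-T^\ad[a]$. Since $0\in\sB$, for an admissible pair
\begin{equation}\label{either}
\mbox{at each prime, at least one of $B$ and $T$ is invertible.}
\end{equation}

\begin{proposition}\label{sieve}
The number of admissible pairs is $\gg D^{2d}$.
\end{proposition}
\begin{proof}
We use the sieve of Ekedahl \cite{Ek91}, see also \cite{Po03}. Since the conditions depend on $p$, we give the details.

Let $t$ be a large integer, let $m=24e\cdot t!$, and assume that $p>m$. Let $\sX$ be the set of pairs with shape in $\Omega$ which are congruent to $(0,I_r)$ modulo $m$. For $p\to\infty$ one has $\#\sX\sim c_0(D/m)^{2d}$, where $c_0>0$ only depends on $\Omega$. These pairs satisfy a), and they satisfy c) at the primes dividing $m$.

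Two different elements of $\sO$, congruent modulo $m\fl$, have distance at least $m\sqrt{\Nm\fl}$ in $\R\times\R$. So for $\fl\nmid m$ with $\Nm\fl\leq(D/m)^2$, each residue class modulo $\fl$ contains a proportion $O(\Nm\fl^{-d})$ of $\sX$, with a constant independent of $m$. For $\fl=p$ this shows that b) fails for a proportion $O(1/D)$.

Let $f_j$ be the leading $j\times j$ minor of $\tau$, with $f_0=1$, and let $g_b=\tau^\ad[\alpha+b]$. These are polynomials in $(\alpha,\beta)$, independent of $p$. Condition c) fails at $\fl\neq p$ if and only if $D^{-1}(a,B)$ is modulo $\fl$ a common zero of $f_r$ and of some $g_b$. Using $(\alpha,\tau)$ as coordinates, one sees that $f_1,\ldots,f_r$ are absolutely irreducible and pairwise coprime, and that $f_r$ does not divide $g_b$. So $f_r$ and $g_b$ have $O(\Nm\fl^{d-2})$ common zeros modulo $\fl$. Altogether the primes with $\Nm\fl\leq(D/m)^2$ remove a proportion
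$$
\sum_{\Nm\fl>t}O(\Nm\fl^{-2})=O(1/t).
$$
We fix $t$ such that this is less than $1/2$.

Assume now that c) fails for $b$ at a prime $\fl\neq p$ with $\Nm\fl>(D/m)^2>D$. Let $j\leq r$ be the largest index for which $\fl$ does not divide the value of $f_{j-1}$. Put $g=f_{j+1}$ if $j<r$, and $g=g_b$ if $j=r$. Then $\fl$ divides the values of $f_j$ and of $g$. As these polynomials are coprime, the ideal they generate over $\sO$ contains a polynomial $R\neq 0$ not involving $\beta_{jj}$.

Each coordinate takes $O(D^2)$ values, so $R$ vanishes for $O(D^{2d-2})$ of the pairs. For the remaining ones fix all coordinates except $B_{jj}$. The value of $D^{\deg R}R$ is a non-zero integer of norm $D^{O(1)}$, which leaves $O(1)$ choices for $\fl$. Since $f_j$ is linear in $\beta_{jj}$ with leading coefficient $f_{j-1}$, each choice determines $B_{jj}$ modulo $m\fl$, and leaves $O(1)$ values for it. So the large primes remove $O(D^{2d-2})$ pairs.
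\end{proof}

\begin{lemma}\label{exist}
Each admissible pair comes from a frame.
\end{lemma}
\begin{proof}
By (Q2) and by the choice of $e$, it suffices to represent $B$ by $L_0$ at each place. At the real places this follows from \ref{shape}. For $\fl$ dividing $2$, condition a) and the local square theorem show that $B$ is equivalent to $I_r$ over $\sO_\fl$.

For odd $\fl$ the matrix $DB=T-aa^t$ has rank at least $r-1$ modulo $\fl$ if $T$ is invertible. By \eqref{either} the form $B$ is therefore equivalent to a diagonal one, whose first $r-1$ entries are units. By (Q1) those can be split off from $(L_0)_\fl$. The complement is unimodular of rank $n-r+1\geq 3$, so it represents the last entry.
\end{proof}

We fix one frame for each admissible pair, and we call these frames admissible.

\begin{lemma}\label{distinct}
Only $O(1)$ admissible frames define the same submanifold $S(a,u)$.
\end{lemma}
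\begin{proof}
Fix $(a,u)$ and assume that $S(a',u')=S(a,u)$. Then $\gamma W'=W$ for some $\gamma\in\Gamma$, and
$$
\gamma w'_i=\sum_j\phi_{ij}w_j\mbox{ \ \ for some \ \ }\Phi=(\phi_{ij})\in{\rm GL}_r(F).
$$
The vectors $\gamma w'_i$ lie in the $\Gamma$-invariant lattice $e^{-1}(\sO v+pL)$. Taking inner products with the $w_k$ and with the $p^{-1}u_k$, one finds that $e^2\Phi T$ and $e^2\Phi B$ are integral. By \eqref{either} so is $e^2\Phi$. One has $\tau'=\Phi\tau\Phi^t$ at both real places, and $\tau$ and $\tau'$ stay in a compact set of positive definite matrices. So there are $O(1)$ possibilities for $\Phi$.

By \eqref{congr} one has $a'=(\gamma v,\gamma w')=\Phi(a+Db)$, with $b\in e^{-1}\sO^r$. The vector $b=\Phi^{-1}\alpha'-\alpha$ is bounded at both places, so it takes $O(1)$ values. Finally $\Phi$ and $b$ determine $a'$ and $T'$, hence $B'$.
\end{proof}

\section{Maximality, and the volume of the hypersurfaces}\label{MAX}

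We first show that for an admissible frame the values $a+Db$, with $b\in\sB$, are attained locally.

\begin{lemma}\label{local}
Let $(a,u)$ be an admissible frame and $b\in\sB$. For each prime $\fl$ there is some $x\in K_\fl v$ with $(x,w)=a+Db$.
\end{lemma}
\begin{proof}
For $\fl$ dividing $6e$ this is Lemma \ref{bad}. In the other cases we use \eqref{orbit}.

Consider $\fl=p$. For $s\in\sO_\fl$ and $y\in(L_0)_\fl$, the vector $x=(1-Ds)v+py$ is a solution if
$$
(y,u_i)=b_i+sa_i\mbox{ \ \ and \ \ } q(y)=2s-Ds^2.
$$
By \ref{adm}, b) the $u_i$ span a unimodular sublattice, so its orthogonal complement in $(L_0)_\fl$ is unimodular of rank $n-r\geq 2$. The first equations determine the projection of $y$ to the span. The last one asks the complement to represent
$$
2s-Ds^2-B^{-1}[b+sa].
$$
Again by b), the leading coefficient of this quadratic polynomial in $s$ is a unit. So one of its values is a unit, and (Q1) applies.

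Let $\fl\nmid 6ep$. By \eqref{either} the $w_i$ are linearly independent modulo $\fl$, so the map $L_\fl\to\sO_\fl^r$ given by $x\mapsto(x,w)$ is surjective. Choose $x_1\in L_\fl$ with $(x_1,w)=a+Db$. If $T$ is invertible at $\fl$, the kernel of this map is a unimodular orthogonal summand of rank $\geq 3$. By (Q1) we can change the component of $x_1$ in the kernel to obtain a vector of norm one.

Otherwise put $\zeta=T^\ad(a+Db)$. Then $T\zeta\equiv 0$ mod $\fl$, so the kernel contains a vector $z\equiv\sum\zeta_iw_i$ mod $\fl$. One has $q(z)\equiv 0$, whereas $(x_1,z)\equiv T^\ad[a+Db]$ is a unit by \ref{adm}, c). Hensel's lemma gives $s\in\sO_\fl$ with $q(x_1+sz)=1$.
\end{proof}

\begin{proposition}\label{maximal}
For an admissible frame, $S(a,u)$ is maximal.
\end{proposition}
\begin{proof}
Otherwise let $E$ be the subspace given by Proposition \ref{angle} for $E_0=W^\perp$. Then $\dim E\geq 4$, and $W$ is the orthogonal sum of the non-zero subspaces $E\cap W$ and $E^\perp$. Let $A\subset\R^r$ be the image of $(E\cap W)_\R$ under the isometry in \ref{frames}, and choose $b\in\sB$ as in \ref{shape}, iii).

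Take the vector of $W$ whose inner products with the $w_i$ are given by $a+Db$, and let $z$ be its projection to $E^\perp$. Its length is the distance from $\alpha+b$ to $A$. So \ref{shape}, i) and iii) imply that $z\neq 0$ and that $1-q(z)$ is totally positive.

The local solutions in Lemma \ref{local} all have the projection $z$ to $E^\perp$. Hence the conditions $z+y_\fl\in K_\fl v$ define a non-empty set of finite adelic points $(y_\fl)$ of the quadric
$$
\{y\in E;\ q(y)=1-q(z)\}.
$$
This set is open, since each $K_\fl v$ is open and by \eqref{orbit}. By (Q4) there is a vector $x=z+y\in V$, with $y\in E$, which lies in $K_\fl v$ for all $\fl$.

Let us verify that $x\in\Gamma v$. By Witt's theorem some element of $\SO(V)$ sends $v$ to $x$. Its spinor norm is positive at the second place, so by (Q3) it can be corrected by an element of $\SO(U)$. Hence $x=gv$ for a rational point $g$ of $\Spin(V)$. Writing $x=k_\fl v$ with $k_\fl\in K_\fl$, the elements $g^{-1}k_\fl$ define an adelic point of $\Spin(U)$. By (Q3) there is a rational point $g_1$ of $\Spin(U)$ with $gg_1\in K_\fl$ for all $\fl$. So $x=gg_1v\in\Gamma v$.

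Since $q(y)>0$, the hyperplane $\HH(x^\perp)$ meets $\HH(E)$. Since $z\neq 0$, the vector $x$ does not lie in $E$. This contradicts the choice of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be the manifold constructed in \ref{glue}, and let $p$ tend to infinity. By Lemma \ref{nonar} it is not arithmetic, it does not depend on $r$, and $\vol(M)\asymp D^n$. By Proposition \ref{sieve} and by the Lemmas \ref{exist} and \ref{distinct}, the admissible frames define $\gg D^{r(r+3)}$ different submanifolds of $M'$ of codimension $r$. By Proposition \ref{maximal} they are maximal. Since $M'$ consists of one or two copies of $M$, one obtains \eqref{eqmain}. For $r=n-2$ the exponent is $n-1-2/n$.
\end{proof}

\begin{proof}[Proof of Addendum \ref{add}]
Put $\rho=\log D-1$. By Lemma \ref{walls}, b) the quotient by $\Delta$ of the open $\rho$-neighborhood of $\HH(U)$ embeds in $N$. We will only count volume inside this collar.

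Take $r=1$, and fix a ball in $\HH(U)$ which embeds in $\Sigma$. Consider the frames $(a,u)\in\sO\times L_0$ with shape in $\Omega$, for which the negative line $\R u$ is a point of this ball. These conditions hold whenever the image of $(a/D,u/p)$ under the two real embeddings lies in a suitable fixed bounded open box, chosen with both images of $u/p$ bounded away from zero. A positive proportion of the vectors $u$ in question are primitive, so there are
$$
\gg D^2\cdot p^{2n}=D^{n+2}
$$
such frames with $u$ primitive. If two of them are proportional, the factor is a unit, bounded at both places. Hence they define $\gg D^{n+2}$ different hyperplanes $\HH(w^\perp)$, with $w=av+pu$.

The distance between $\HH(w^\perp)$ and $\HH(U)$ has hyperbolic cosine $\|\alpha\|_1>1$, so it is positive and bounded. The common perpendicular ends at the point $\R u$. So no element $\neq 1$ of $\Delta$ sends one of these hyperplanes to itself, or to another one of them. Each of them meets the $\rho$-neighborhood of $\HH(U)$ in a set containing an $(n-1)$-dimensional ball of radius $\log D-O(1)$, hence of volume $\gg D^{n-2}$.

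By Lemma \ref{disjoint} their images are totally geodesic hypersurfaces of $M'$. The total volume of those is $\gg D^{n+2}\cdot D^{n-2}\asymp\vol(M)^2$, and again $M'$ consists of at most two copies of $M$.
\end{proof}

\end{document}
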